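# On Adam optimization: From limit cycles for strongly convex problems to the universality of the Adam vector field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Adam optimizer is one of the most widely used training methods in deep learning, but its convergence theory is incomplete even for strongly convex stochastic optimization problems (SOPs). Every limit of Adam is known to be a zero of the so-called Adam vector field, and convergence is known for sufficiently large mini-batches. It has remained open whether, for an arbitrary fixed mini-batch size, a bounded Adam process with vanishing learning rates has to converge at all.

We answer this question negatively for all hyperparameters with $\beta_1^2<\beta_2$ and all mini-batch sizes. There are six strongly convex quadratic losses on $\mathbb R^2$ for which Adam, from every initial value, stays bounded and almost surely has no limit. Moreover, every smooth vector field on a cube is, up to a constant factor, a $C^1$-limit of Adam vector fields. This holds even if the objective is an isotropic quadratic and all losses have condition number arbitrarily close to one. In the opposite direction, we prove almost sure convergence for every mini-batch size and square-summable learning rates if the dimension is one or the gradient noise is additive. Neither of these two conditions can be relaxed.

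**Contents**

1. Introduction
2. A priori bounds and averaging for Adam
3. Convergence of Adam in dimension one and for additive noise
4. Adam vector fields generated by skewed data
5. Non-convergence of Adam

## 1 Introduction

Deep neural networks are usually trained by variants of *stochastic gradient descent* (SGD), most prominently the Adam optimizer [14]. For plain SGD with suitably decaying learning rates, smooth strongly convex *stochastic optimization problems* (SOPs) are the textbook case in which the iterates converge. For Adam, a complete convergence analysis is described as an open problem even in this case [6, 7] (see also [10]).

Parts of this problem are understood. Adam need not converge to the minimizer [7, 18]. Any limit is a zero of the Adam vector field [11], and convergence to such a zero has been proved for sufficiently large mini-batches [7, 9]. We settle the question that these results leave open: *for fixed hyperparameters and a fixed mini-batch size, does a bounded Adam process for a strongly convex SOP have a limit?*

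### 1.1 Adam and the Adam vector field

For the whole article we fix arbitrary hyperparameters and an arbitrary mini-batch size,
$$\alpha\in[0,1),\qquad \beta\in(\alpha^2,1),\qquad \varepsilon\in(0,\infty),\qquad M\in\mathbb N .$$
The parameters $\alpha,\beta$ are often written $\beta_1,\beta_2$. The default values $(0.9,\,0.999,\,10^{-8})$ are included. We write $|\cdot|$ for the Euclidean norm and $|\cdot|_\infty$ for the maximum norm.

**Definition 1.1 (Strongly convex SOP).** An *SOP on $\mathbb R^d$* consists of a finite set $\mathcal X$, probabilities $p_x>0$ with sum one, and losses $\ell_x\in C^\infty(\mathbb R^d,\mathbb R)$, $x\in\mathcal X$, whose Hessians are bounded and uniformly positive definite. Its *objective* is $\mathcal L=\sum_xp_x\ell_x$. Its *noise* is the family of functions $\nabla\ell_x-\nabla\mathcal L$. The noise is *additive* if these functions are constant.

**Definition 1.2 (Adam process and Adam vector field).** Given an SOP, let $X_{n,j}$, $(n,j)\in\mathbb N^2$, be i.i.d. with law $(p_x)$, and put $G_n(\theta)=\frac1M\sum_{j=1}^M\nabla\ell_{X_{n,j}}(\theta)$. Let $(\gamma_n)_{n\in\mathbb N}\subseteq(0,\infty)$ be non-increasing with
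$$\gamma_n-\gamma_{n+1}=o(\gamma_n^2)\qquad\text{and}\qquad \textstyle\sum_n\gamma_n^p<\infty\ \text{ for some }p\in(0,\infty).\tag{1.1}$$
An *Adam process* starts from an arbitrary $\Theta_0\in\mathbb R^d$ and $m_0=v_0=0$, and satisfies, in each coordinate $i$,
$$m_n^i=\alpha m_{n-1}^i+(1-\alpha)G_n^i(\Theta_{n-1}),\qquad v_n^i=\beta v_{n-1}^i+(1-\beta)G_n^i(\Theta_{n-1})^2,$$
$$\Theta_n^i=\Theta_{n-1}^i-\gamma_n\frac{\hat m_n^i}{\varepsilon+\sqrt{\hat v_n^i}},\qquad \hat m_n=\frac{m_n}{1-\alpha^n},\qquad \hat v_n=\frac{v_n}{1-\beta^n}.$$
Its *limit set* $\Lambda$ is the random set of accumulation points of $(\Theta_n)$. The *Adam vector field* $f\colon\mathbb R^d\to\mathbb R^d$ (introduced, with the opposite sign, in [9]) is
$$f_i(\theta)=\mathbb E\Bigg[\frac{(1-\alpha)\sum_{k\ge0}\alpha^kG^i_{k+1}(\theta)}{\varepsilon+\big[(1-\beta)\sum_{k\ge0}\beta^kG^i_{k+1}(\theta)^2\big]^{1/2}}\Bigg].\tag{1.2}$$
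The *Adam flow* $(\Phi_t)_{t\in\mathbb R}$ is the flow of $\dot\theta=-f(\theta)$.

Condition (1.1) is the learning rate assumption of [6]. It covers $\gamma_n=cn^{-s}$ for all $c>0$ and $s\in(0,1)$. Below, "every Adam process" means every initial value and every sequence of learning rates satisfying (1.1).

### 1.2 First main result: Non-convergence of Adam for quadratic losses

**Theorem 1.3 (Non-convergence of Adam).** *There exists an SOP on $\mathbb R^2$ with six quadratic losses such that for every Adam process*

1. *$\sup_n|\Theta_n|$ is bounded by a deterministic constant, and*
2. *almost surely, $\Lambda$ contains a non-constant periodic orbit of the Adam flow and contains no zero of $f$.*

*In particular, $\mathbb P\big((\Theta_n)\text{ converges}\big)=0$.*

Theorem 1.3 is proved in Subsection 5.2. Every strongly convex quadratic has the form $|A\theta-y|^2$ up to a constant, so the example is a least squares problem with two unknowns.

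### 1.3 Second main result: Universality of the Adam vector field

The next result shows that strong convexity excludes no robust type of dynamics, however well conditioned the losses are.

**Theorem 1.4 (Universality).** *Let $d\in\mathbb N$, $\delta,r\in(0,\infty)$, and let $F\in C^\infty(\mathbb R^d,\mathbb R^d)$ satisfy $F(\theta)=\theta$ whenever $|\theta|_\infty\ge r$. Then there exist $\lambda,\mu\in(0,\infty)$ and an SOP on $\mathbb R^d$ with $4d+2$ losses such that*

1. *the noise is bounded, $\nabla^2\mathcal L=\mu I$, and $(1-\delta)\mu I\preceq\nabla^2\ell_x\preceq(1+\delta)\mu I$ on $\mathbb R^d$ for all $x$,*
2. *$\|\lambda f-F\|_{C^1([-r,r]^d)}\le\delta$, and*
3. *every Adam process is bounded by a deterministic constant, and $\Lambda$ is almost surely a compact subset of $(-r,r)^d$ that is invariant under the Adam flow.*

Theorem 1.4 is proved in Subsection 5.3. The field $F$ is arbitrary on any smaller cube. Hence hyperbolic periodic orbits, horseshoes and hyperbolic strange attractors all occur in Adam flows of such SOPs.

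### 1.4 Third main result: A sharp criterion for convergence

**Theorem 1.5 (Convergence versus limit cycles).**

1. *Consider an SOP on $\mathbb R^d$ such that $d=1$ or the noise is additive. Then every Adam process with $\sum_n\gamma_n^2<\infty$ converges almost surely to a (possibly random) zero of $f$.*
2. *Let $d\ge2$ and $\delta>0$. Then there exist an SOP on $\mathbb R^d$ as in item 1 of Theorem 1.4 and a simple closed curve $\mathcal O\subseteq\mathbb R^d$ such that every Adam process satisfies $\mathbb P(\Lambda=\mathcal O)=1$.*

Item 1 is proved in Section 3 and item 2 in Subsection 5.4. To see how they fit together, fix $\delta\ge0$ and consider the SOPs on $\mathbb R^d$ for which, for some $\mu>0$, the objective is $\mu$-strongly convex and the noise is $\delta\mu$-Lipschitz. With square-summable learning rates, Adam converges almost surely for every SOP in this class **if and only if $d=1$ or $\delta=0$**.

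Our counterexamples are chosen after $(\alpha,\beta,\varepsilon,M)$, and they contain very rare and very large gradients. They are therefore consistent with results that fix the SOP and then take $M$ large or $\beta$ close to one. We make no claim about how often cycling occurs in applications.

### 1.5 Literature review

**The method.** Our starting point is the non-convergence proof for the MUON optimizer by Do, Dereich and Jentzen [12], which builds on [7]. They freeze the parameter, pass to the stationary momentum, and expand the expected normalized update for skewed data. The expansion shows that skewness moves the zero of the averaged vector field away from the minimizer.

The Adam update is a linear functional of the same normalization $g\mapsto g/(\varepsilon+\|g\|)$, applied to the whole history of gradients. We expand its expectation in the probability of rare samples instead of in the mini-batch size. We also control first derivatives and let the skewness depend on the parameter. This allows us to prescribe the whole vector field.

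**Convergence results.** Dereich and Jentzen [9] prove convergence rates towards a zero of $f$ under a monotonicity condition on $f$. Sufficiently large mini-batches are treated in [7, 9]. The work [6] provides a priori bounds and error estimates with a residual term that depends on $M$ and $\beta$. The central limit theorem in [10] holds on the event that Adam converges. In [1, 20] the momentum parameters tend to one as the learning rate tends to zero, which leads to a different differential equation. Item 1 of Theorem 1.5 requires neither large mini-batches nor monotonicity of $f$.

**Non-convergence results.** The examples in [7, 13, 18, 19, 21] show that Adam can miss the minimizer or drift away from it. The use of rare large gradients for this purpose goes back to Reddi, Kale and Kumar [18]. Cycles and non-convergence caused by learning rates that do not vanish are studied in [4, 8, 15, 20].

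The closest work is that of Dereich, Jentzen and Kassing [11]. They show that Adam asymptotically follows the Adam flow, and they remark that $f$ need not be gradient-like, so that Adam may fail to converge. We know of no earlier proof that a bounded Adam process with vanishing learning rates fails to have a limit for a strongly convex SOP, and of no earlier universality result for Adam.

**Borrowed tools.** The correction term in Proposition 2.3 is the classical Poisson equation device [3], used for Adam in [10]. Proposition 5.1 is a version for Adam of the results on unstable points by Pemantle [17] and Brandière and Duflo [5]. The Lyapunov function in Section 3 comes from dual space preconditioning [16]. Apart from textbook facts, the only result that we use without proof is Benaïm's limit set theorem [2].

### 1.6 Organization of this article

Section 2 bounds Adam and rewrites it as a stochastic approximation scheme for $f$. Section 3 proves the convergence result. Section 4 computes the effect of two kinds of rare samples on $f$ and combines them in a realization result, Proposition 4.4. Section 5 applies this result to prove the non-convergence and universality statements.

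## 2 A priori bounds and averaging for Adam

The goal of this section is Corollary 2.4, which links $\Lambda$ to the Adam flow. The letter $C$ denotes finite deterministic constants that may change from line to line. Constants in $O(\cdot)$ are deterministic as well.

### 2.1 The Adam update as a normalization in a Hilbert space

For $k\ge0$ let $a_k=(1-\alpha)\alpha^k$ and $b_k=(1-\beta)\beta^k$, with $0^0=1$. Let $\mathbb H$ be the Hilbert space of real sequences $g=(g_k)_{k\ge0}$ with $\|g\|^2=\sum_kb_kg_k^2<\infty$. We write $\mathbf 1$ both for the constant sequence, which has norm one, and for $(1,\dots,1)\in\mathbb R^d$.

Since $\alpha^2<\beta$, the functional $\mathfrak m(g)=\sum_ka_kg_k$ has finite norm $\mathfrak c=(\sum_ka_k^2/b_k)^{1/2}$. For $e\ge0$ and $(e,g)\neq(0,0)$ put
$$u_e(g)=\frac{\mathfrak m(g)}{e+\|g\|}.$$

**Lemma 2.1 (Properties of the update).**

1. *We have $|u_e(g)|\le\mathfrak c$ and $u_{te}(tg)=u_e(g)$ for $t>0$.*
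2. *We have $|u_e(g)-u_{e'}(g')|\le2\mathfrak c\,(|e-e'|+\|g-g'\|)/(e+\|g\|)$.*
3. *On $\{g\ne0\}$ the map $(e,g)\mapsto u_e(g)$ is smooth, and its derivatives of order $j\in\{1,2\}$ are bounded by $C(e+\|g\|)^{-j}$.*
4. *For $e>0$ the map $u_e$ is $C^1$ on $\mathbb H$, its derivative is Lipschitz, and $Du_e(0)=\mathfrak m/e$.*

*Proof of Lemma 2.1.* Item 1 is immediate. Item 2 follows from
$$u_e(g)-u_{e'}(g')=\frac{\mathfrak m(g-g')+u_{e'}(g')\,(e'+\|g'\|-e-\|g\|)}{e+\|g\|}.$$
For item 3 we differentiate the quotient. The first derivative of the norm is bounded by $1$. Its second derivative is bounded by $1/\|g\|$ and only appears multiplied by $\mathfrak m(g)$, which is at most $\mathfrak c\|g\|$ in modulus. Finally, for $e>0$ we have $Du_e(g)\to\mathfrak m/e$ as $g\to0$. Together with item 3 this gives item 4. ∎

By (1.2) we have $f_i(\theta)=\mathbb E\,u_\varepsilon\big((G^i_{k+1}(\theta))_{k\ge0}\big)$. Hence $f$ is bounded, Lipschitz and $C^1$, and the Adam flow is well defined.

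### 2.2 Pathwise a priori bounds

We call a function $\ell$ *diagonally dominant* if there is $\mu>0$ with $\partial_i^2\ell-\sum_{j\ne i}|\partial_i\partial_j\ell|\ge\mu$ on $\mathbb R^d$ for all $i$. Such a function is strongly convex. An SOP is diagonally dominant if all its losses are, which is automatic for $d=1$. In that case, integrating the Hessian along the segment from $0$ to $\theta$ gives
$$\operatorname{sgn}(\theta_i)\,\partial_i\ell_x(\theta)\ge\mu|\theta|_\infty-C\big(|\theta|_\infty-|\theta_i|\big)-C.\tag{2.1}$$

For additive noise the next lemma is essentially contained in [6]. We give a short proof in the spirit of [12, Section 2].

**Lemma 2.2 (A priori bounds).** *If an SOP is diagonally dominant or has additive noise, then every Adam process is bounded by a deterministic constant.*

*Proof of Lemma 2.2.* The inequality $|m_n^i|\le\mathfrak c\sqrt{v_n^i}$ yields
$$|\Theta_n-\Theta_{n-1}|_\infty\le\mathfrak c\gamma_n/(1-\alpha).\tag{2.2}$$
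Thus $|\nabla\ell_x(\Theta_{n-1-k})-\nabla\ell_x(\Theta_{n-1})|\le Ck$. It follows that $\hat m_n$ is within distance $C$ of a convex combination of the vectors $\nabla\ell_x(\Theta_{n-1})$.

Suppose that the SOP is diagonally dominant, and let $B=\mathfrak c\gamma_1/(1-\alpha)$. Assume that $|\Theta_{n-1}|_\infty$ exceeds a sufficiently large constant. If $|\Theta_{n-1}^i|\ge|\Theta_{n-1}|_\infty-B$, then $\hat m_n^i$ has the sign of $\Theta^i_{n-1}$ by (2.1), so $|\Theta_n^i|\le|\Theta_{n-1}^i|$. By (2.2), the other coordinates cannot exceed $|\Theta_{n-1}|_\infty$ in modulus after one step. Therefore $|\Theta_n|_\infty\le|\Theta_{n-1}|_\infty$.

Suppose that the noise is additive, and put $y=\partial_i\mathcal L(\Theta_{n-1})$. Then $|\hat m_n^i-y|\le C$ and, by Minkowski's inequality, $\big|\sqrt{\hat v_n^i}-|y|\big|\le C$. Hence $y\,\hat m_n^i/(\varepsilon+\sqrt{\hat v_n^i})\ge|y|/2-C$. Taylor's formula gives
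$$\mathcal L(\Theta_n)\le\mathcal L(\Theta_{n-1})-\gamma_n\big(\tfrac12|\nabla\mathcal L(\Theta_{n-1})|-C\big).$$

In both cases a coercive function does not increase in any step that starts outside a fixed ball. Together with (2.2) this proves the lemma. ∎

### 2.3 Averaging

Condition (1.1) implies $\gamma_n\to0$, $\gamma_{n+1}/\gamma_n\to1$ and $\gamma_{n+1}^{-1}-\gamma_n^{-1}\to0$. In particular, $\gamma_n\ge1/(Cn)$ and $\sum_n\gamma_n=\infty$. Let $\mathcal F_n$ be generated by the first $n$ mini-batches. We put $\gamma_0=\gamma_1$, $G_n=0$ for $n\le0$, and
$$U_n^i(\theta)=u_\varepsilon\big((G^i_{n-k}(\theta))_{k\ge0}\big).$$

**Proposition 2.3 (Adam as a stochastic approximation scheme).** *Consider an Adam process that is bounded by a deterministic constant. Then*
$$\Theta_n=\Theta_{n-1}-\gamma_nU_n(\Theta_{n-1})+O(\gamma_n^2).\tag{2.3}$$
*Moreover, there are adapted processes $(Y_n)$ and $(D_n)$ with $|Y_n-\Theta_n|\le C\gamma_n$, $|D_n|\le C$, $\mathbb E[D_n\mid\mathcal F_{n-1}]=0$ and*
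$$Y_n=Y_{n-1}-\gamma_n\big(f(Y_{n-1})+D_n\big)+O(\gamma_n^2).\tag{2.4}$$

*Proof of Proposition 2.3.* Since $\gamma_{n+1}/\gamma_n\to1$, we have $\gamma_{n-k}\le C\beta^{-k/4}\gamma_n$ for $k<n$. By (2.2), the true gradient history $(G^i_{n-k}(\Theta_{n-k-1}))_{k<n}$, extended by zeros, differs in $\mathbb H$ from the frozen history $(G^i_{n-k}(\Theta_{n-1}))_{k\ge0}$ by at most
$$C\sum_{k<n}\sqrt{b_k}\,k\,\gamma_{n-k}\le C\gamma_n.$$
The bias corrections change the normalized update by $O(\alpha^n+\beta^n)=O(\gamma_n)$. Lemma 2.1 now gives (2.3).

Let $\theta$ range over a ball that contains the process, and let $l\ge1$. In $U_{n+l}(\theta)$, replace all $G_k$ with $k\le n$ by independent copies of $G_1$. The result is independent of $\mathcal F_n$ and has mean $f(\theta)$. By items 2 and 4 of Lemma 2.1, the replacement changes $U_{n+l}(\theta)$ and its Jacobian by $O(\beta^{l/2})$. Consequently
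$$\Psi_n(\theta)=\sum_{l\ge1}\big(\mathbb E[U_{n+l}(\theta)\mid\mathcal F_n]-f(\theta)\big)$$
is bounded and Lipschitz on the ball, uniformly in $n$ and in the samples. By construction,
$$\mathbb E[U_n(\theta)-f(\theta)+\Psi_n(\theta)\mid\mathcal F_{n-1}]=\Psi_{n-1}(\theta).$$
Put $D_n=(U_n-f+\Psi_n-\Psi_{n-1})(\Theta_{n-1})$ and $Y_n=\Theta_n-\gamma_n\Psi_n(\Theta_n)$. Then (2.4) follows from (2.2), (2.3), the Lipschitz continuity of $\Psi_n$ and $f$, and $\gamma_{n-1}-\gamma_n=O(\gamma_n^2)$. ∎

A non-empty compact set $A$ with $\Phi_t(A)=A$ for all $t\in\mathbb R$ is *internally chain transitive* if the following holds. For all $\theta,\theta'\in A$ and $\eta,T>0$ there are points $\theta=z_0,\dots,z_k=\theta'$ in $A$, with $k\ge1$, and times $t_j\ge T$ such that $|\Phi_{t_j}(z_j)-z_{j+1}|<\eta$ for all $j<k$. Such a set is connected.

We use the following result [2, Propositions 4.1 and 4.2, Remark 4.5, Theorem 5.7]. *Let $f$ be bounded and Lipschitz. Let the sequence $Y_n=Y_{n-1}-\gamma_n(f(Y_{n-1})+D_n+o(1))$ be bounded, where $(D_n)$ are uniformly bounded martingale differences and $(\gamma_n)$ is deterministic with $\sum\gamma_n=\infty$ and $\sum\gamma_n^p<\infty$ for some $p$. Then the set of accumulation points of $(Y_n)$ is almost surely internally chain transitive for the flow of $\dot\theta=-f(\theta)$.* Proposition 2.3 therefore has the following consequence.

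**Corollary 2.4 (Limit sets).** *If an Adam process is bounded by a deterministic constant, then $\Lambda$ is almost surely internally chain transitive for the Adam flow.*

## 3 Convergence of Adam in dimension one and for additive noise

In this section we prove item 1 of Theorem 1.5. The objective is in general not a Lyapunov function, since $f$ need not vanish at the minimizer. We use a function of the gradient instead.

**Lemma 3.1 (Convergence to the zero set).** *In the setting of item 1 of Theorem 1.5 there are $h_1,\dots,h_d\in C(\mathbb R,\mathbb R)$ with $f_i=h_i\circ\partial_i\mathcal L$. Moreover, $f(\Theta_n)\to0$ almost surely.*

*Proof of Lemma 3.1.* For additive noise the representation is clear from (1.2). For $d=1$ we take $h_1=f\circ(\mathcal L')^{-1}$. Define
$$V(\theta)=\sum_{i=1}^d\int_0^{\partial_i\mathcal L(\theta)}h_i(t)\,dt .$$
Then $\nabla V=(\nabla^2\mathcal L)f$. Hence $V\in C^2$ and $\langle\nabla V,f\rangle\ge\mu|f|^2$ for some $\mu>0$. Lemma 2.2 and (2.4) give
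$$\mathbb E\,V(Y_n)\le\mathbb E\,V(Y_{n-1})-\mu\gamma_n\,\mathbb E|f(Y_{n-1})|^2+C\gamma_n^2 .$$
Therefore $\sum_n\gamma_n|f(Y_{n-1})|^2<\infty$ almost surely, and in particular $\liminf_n|f(Y_n)|=0$.

We also have $|f(Y_n)-f(Y_{n-1})|\le C\gamma_n$. So each sufficiently late passage of $|f(Y_n)|$ from below $\eta>0$ to above $2\eta$ contributes at least $\eta^3/C$ to the series. Only finitely many such passages occur, and the claim follows. ∎

The zeros of $f$ need not be isolated, so convergence to a point requires one more argument.

*Proof of item 1 of Theorem 1.5.* The martingale $\sum_n\gamma_nD_n$ converges almost surely. Fix an outcome for which it converges, $f$ vanishes on $\Lambda$, and $\Lambda$ is compact and connected. Then $I_i=\partial_i\mathcal L(\Lambda)$ is a compact interval, possibly a point, on which $h_i=0$.

Choose $\vartheta\in\Lambda$ for which $\mathcal I=\{i:\partial_i\mathcal L(\vartheta)\in\operatorname{int}I_i\}$ has maximal cardinality. Suppose that $Y_n\not\to\vartheta$. Take a closed ball $B$ around $\vartheta$, of positive radius, that is so small that

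- $Y_n\notin B$ for infinitely many $n$,
- $\partial_i\mathcal L(B)\subseteq\operatorname{int}I_i$ for $i\in\mathcal I$, and
- for $i\notin\mathcal I$, the only endpoint of $I_i$ in $\partial_i\mathcal L(B)$ is $\partial_i\mathcal L(\vartheta)$.

Let $Y_{n_k}\to\vartheta$, and let $n_k'$ be the first exit time from $B$ after $n_k$. Along a subsequence, $Y_{n_k'}\to\theta\in\Lambda\cap\partial B$.

For $i\in\mathcal I$ we have $f_i=0$ on $B$. Thus (2.4) shows $Y^i_{n_k'}-Y^i_{n_k}\to0$, that is, $\theta_i=\vartheta_i$. For $i\notin\mathcal I$, maximality forces $\partial_i\mathcal L(\theta)$ to be an endpoint of $I_i$, so $\partial_i\mathcal L(\theta)=\partial_i\mathcal L(\vartheta)$. Hence
$$\langle\nabla\mathcal L(\theta)-\nabla\mathcal L(\vartheta),\theta-\vartheta\rangle=0 .$$
Since $\theta\neq\vartheta$, this contradicts strong convexity. ∎

## 4 Adam vector fields generated by skewed data

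The main result of this section is Proposition 4.4, which approximates an explicit family of vector fields by Adam vector fields. The construction has two layers. If almost all gradients are large and positive, then $f$ is close to $\mathbf 1$, and rare samples add a small non-gradient term (Lemma 4.2). Much rarer outliers then cancel the constant, so that the small term governs the dynamics (Proposition 4.3).

### 4.1 The response of Adam to rare samples

Let $\iota_k\in\mathbb H$ be the sequence with entry $1$ at index $k$ and $0$ elsewhere. For $z\in\mathbb R$ define
$$\chi(z)=\sum_{k\ge0}\big(u_0(\mathbf 1+z\iota_k)-1\big)=\sum_{k\ge0}\bigg(\frac{1+a_kz}{\sqrt{1-b_k+b_k(1+z)^2}}-1\bigg).$$
This is the total effect on all updates of one gradient $1+z$ in a stream of gradients equal to $1$.

**Lemma 4.1 (The response function).** *The function $\chi$ is real analytic and $\chi(0)=\chi'(0)=0$. As $|z|\to\infty$ we have $\chi(z)\to-\infty$ and $\chi'(z)\to0$.*

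*Proof of Lemma 4.1.* We have $1-b_k\ge\beta$. On the complex strip $(\operatorname{Im}z)^2<\beta/2$, the radicands therefore have real part at least $\beta/2$, and the summands are $O(a_k+b_k)$ locally uniformly. This proves analyticity, $\chi(0)=0$ and $\chi'(0)=\sum_k(a_k-b_k)=0$.

By Lemma 2.1, the derivative of the $k$-th summand is bounded by $C\sqrt{b_k}/\|\mathbf 1+z\iota_k\|$, where $\|\mathbf 1+z\iota_k\|\ge\sqrt\beta$. Dominated convergence gives $\chi'(z)\to0$.

For $|z|\ge2$ the denominator is at least $\max\{1,\sqrt{b_k}\,|z|/2\}$. So the $k$-th summand is at most $2a_k/\sqrt{b_k}$, which is summable. As $z\to\pm\infty$ it tends to $\pm a_k/\sqrt{b_k}-1$. These limits have sum $-\infty$, and Fatou's lemma yields $\chi(z)\to-\infty$. ∎

**Lemma 4.2 (Expansion in the probability of rare samples).** *Let $J\in\mathbb N$ and $w\in(0,M/J)$. Consider $M$ independent draws, each of which has type $j\in\{1,\dots,J\}$ with probability $w/M$ and type $0$ otherwise. Let $\omega_k=(\omega_k^1,\dots,\omega_k^J)$, $k\ge0$, be independent copies of the vector that counts the types $1,\dots,J$. Put $g(z,\omega)=(1+\langle z,\omega_k\rangle)_{k\ge0}$. Then, as $w\to0$,*
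$$w^{-1}\big(\mathbb E\,u_{wv}(g(z,\omega))-1\big)\longrightarrow-v+\sum_{j=1}^J\chi(z_j),$$
*together with the first derivatives in $(v,z)$, uniformly on bounded subsets of $(0,\infty)\times\mathbb R^J$.*

*Proof of Lemma 4.2.* Let $(e,z)$ range over a bounded subset of $(0,\infty)\times\mathbb R^J$. Let $\psi(\omega)$ denote either $u_e(g(z,\omega))$ or one of its first partial derivatives in $(e,z)$.

Suppose that two count sequences $\omega,\omega'$ both vanish at index $0$, or both vanish at index $1$. Then $\|g\|\ge\sqrt{b_1}$ on the segment between them, and item 3 of Lemma 2.1 gives
$$|\psi(\omega)-\psi(\omega')|\le C\sum_k\sqrt{b_k}\,|\omega_k-\omega_k'|.\tag{4.1}$$
Let $\omega^{[k]}$ keep only the entry of index $k$, and let $\omega^{(k)}$ keep only the entries of index at least $k$. All other entries are set to zero. We claim that
$$\mathbb E\,\psi(\omega)=\psi(0)+\sum_k\mathbb E\big[\psi(\omega^{[k]})-\psi(0)\big]+O(w^2).\tag{4.2}$$

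Let $\sigma$ be the first index with $\omega_\sigma=0$. Then $|\psi(\omega)|\le Cb_\sigma^{-1/2}$ and $\mathbb P(\sigma\ge n)\le(Jw)^n$. Also $|\psi(\omega^{[k]})-\psi(0)|\le C\sqrt{b_k}$ by (4.1). So the event $\{\sigma\ge2\}$ contributes $O(w^2)$ to both sides of (4.2).

On $\{\sigma\le1\}$ we write
$$\psi(\omega)-\psi(0)=\sum_k\big(\psi(\omega^{(k)})-\psi(\omega^{(k+1)})\big).$$
By (4.1), the $k$-th term differs from $\psi(\omega^{[k]})-\psi(0)$ by at most $C\,1_{\{\omega_k\ne0\}}\sum_{l>k}\sqrt{b_l}\,|\omega_l|$. By independence, the expectations of these errors have sum $O(w^2)$. This proves (4.2).

The vector $\omega_k$ equals each of the $J$ unit vectors with probability $w+O(w^2)$. It takes any other non-zero value with probability $O(w^2)$. Therefore, together with the first derivatives in $(e,z)$,
$$\mathbb E\,u_e(g(z,\omega))=\frac1{1+e}+w\sum_{j=1}^J\chi_e(z_j)+O(w^2),\qquad \chi_e(t)=\sum_k\big(u_e(\mathbf 1+t\iota_k)-u_e(\mathbf 1)\big).$$
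The terms of the last series and their first derivatives are $O(\sqrt{b_k})$, locally uniformly in $(e,t)\in[0,\infty)\times\mathbb R$. Thus $\chi_e(t)$ is $C^1$ up to $e=0$, and $\chi_0=\chi$. Substituting $e=wv$ finishes the proof. ∎

### 4.2 Outliers subtract a constant from the Adam vector field

Given a radius $r>0$, we write
$$Q=\{\theta\in\mathbb R^d:|\theta-\mathbf 1|_\infty\le r\},\qquad\Sigma_i=\{\theta\in\mathbb R^d:|\theta_i-1|=|\theta-\mathbf 1|_\infty\ge r\}.$$
The sets $\Sigma_i$ cover the complement of the interior of $Q$, and $|\theta|_\infty\le|\theta_i|+2$ on $\Sigma_i$. We say that a vector field $f$ *confines to $Q$* if $(\theta_i-1)f_i(\theta)>0$ for all $i$ and all $\theta\in\Sigma_i$.

**Proposition 4.3 (Subtraction of a constant).** *Let $r,h,\eta,\delta>0$. Consider a diagonally dominant SOP with $\operatorname{sgn}(\theta_i-1)(f_i(\theta)-h)\ge\eta$ for all $i$ and all $\theta\in\Sigma_i$. Then there exist $S,\lambda>0$ and $\pi\in(0,1)$ with the following property. The SOP with losses*
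$$\ell_x(\theta)-yMS\langle\mathbf 1,\theta\rangle,\qquad(x,y)\in\mathcal X\times\{0,1\},$$
*in which $y$ is independent of $x$ and equals $1$ with probability $\pi$, has an Adam vector field $\tilde f$ that confines to $Q$ and satisfies $\|\lambda\tilde f-(f-h\mathbf 1)\|_{C^1(Q)}\le\delta$.*

*Proof of Proposition 4.3.* We let $q=1-(1-\pi)^M$ tend to zero. All constants below are independent of $q$. Fix $i$ and write $G=(G^i_{k+1}(\theta))_{k\ge0}$ for the gradients of the original SOP. Then
$$\tilde f_i(\theta)=\mathbb E\,u_\varepsilon(G-SN),$$
where $N$ is independent of $G$ and has i.i.d. binomial entries with parameters $(M,\pi)$.

*Step 1: Choice of $S$.* Let $\tau$ be the first index with $N_\tau>0$. Then $\mathbb P(\tau=k)=q(1-q)^k$ and
$$\sqrt{1-\beta}\,\beta^{\tau/2}\le\|N\|\le M\beta^{\tau/2},\qquad 0\le u_0(N)\le\mathfrak c\,(\alpha/\sqrt\beta)^\tau .\tag{4.3}$$
For the last bound, note that shifting a sequence by $\tau$ places multiplies $\mathfrak m$ by $\alpha^\tau$ and the norm by $\beta^{\tau/2}$.

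Hence $\kappa_q=\mathbb E\,u_0(N)$ satisfies $0<\kappa_q\le Cq$. For small $q$, let $T_q\ge0$ be the largest integer with $(1-q)^{T_q}h\ge\kappa_q$. Put $S=\beta^{-T_q/2}$ and $\lambda=(1-q)^{-T_q}$. Then
$$(1-q)h<\lambda\kappa_q\le h.\tag{4.4}$$

*Step 2: The basic estimate.* By (2.1) there is $K\ge1+r$ such that $1/C\le\partial_i\ell_x(\theta)/\theta_i\le C$ for all $x$ and all $\theta\in\Sigma_i$ with $|\theta_i|\ge K$. We consider two situations:

- (a) $|\theta|_\infty\le K+2$, in which case we put $t=1$;
- (b) $\theta\in\Sigma_i$ and $\theta_i\ge K$, in which case we put $t=\theta_i$.

In both situations $t/C\le\varepsilon+\|G\|\le Ct$. Let $T$ be the least non-negative integer with $S\beta^{T/2}\le t$. Then $T\le T_q$, with equality in (a). If $T\ge1$, then also $S\beta^{T/2}>\sqrt\beta\,t$. Item 2 of Lemma 2.1 and (4.3) give
$$\begin{aligned}|u_\varepsilon(G-SN)-u_\varepsilon(G)|&\le CS\|N\|/t\le C\beta^{(\tau-T)/2}&&\text{on }\{\tau\ge T\},\\ |u_\varepsilon(G-SN)+u_0(N)|&\le Ct/(S\|N\|)\le C\beta^{(T-\tau)/2}&&\text{on }\{\tau<T\}.\end{aligned}$$
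If $1-q\ge\beta^{1/4}$, then
$$\mathbb E\,\beta^{|\tau-T|/2}\le q(1-q)^T\sum_k\beta^{|k-T|/4}\le Cq(1-q)^T.\tag{4.5}$$
By (4.3) we also have $\mathbb E[u_0(N);\tau\ge T]\le Cq(1-q)^T$. Since $G$ and $\tau$ are independent, we obtain
$$\tilde f_i(\theta)=(1-q)^T\big(f_i(\theta)+O(q)\big)-\kappa_q.\tag{4.6}$$

*Step 3: Derivatives.* In situation (a) we use $\partial_j\tilde f_i=\mathbb E[Du_\varepsilon(G-SN)\,\partial_jG]$, where $\|\partial_jG\|\le C$. On $\{\tau\ge T\}$, item 4 of Lemma 2.1 gives
$$\|Du_\varepsilon(G-SN)-Du_\varepsilon(G)\|\le C\beta^{(\tau-T)/2}.$$
On $\{\tau<T\}$, item 3 and the bound $S\|N\|\le C(\varepsilon+\|G-SN\|)$ give
$$\|Du_\varepsilon(G-SN)\|\le C\beta^{(T-\tau)/2}.$$
Thus $\partial_j\tilde f_i=(1-q)^{T_q}(\partial_jf_i+O(q))$ by (4.5).

*Step 4: Conclusion.* By (4.4), (4.6) and Step 3, we have $\lambda\tilde f=f-h\mathbf 1+O(q)$ in $C^1(\{|\theta|_\infty\le K+2\})$. For small $q$ this gives the approximation on $Q$, and the required sign on $\Sigma_i\cap\{|\theta_i|\le K\}$. In situation (b), for small $q$,
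$$\tilde f_i(\theta)\ge(1-q)^{T_q}(h+\eta/2)-\kappa_q>0.$$
Finally, if $\theta\in\Sigma_i$ and $\theta_i\le-K$, then all entries of $G-SN$ are negative, so $\tilde f_i(\theta)<0$. ∎

### 4.3 A realization result for Adam vector fields

**Proposition 4.4 (Realization).** *Let $W>0$, $c\in\mathbb R$ and $r\in(0,1)$. Let $P_1,\dots,P_J\in C^\infty(\mathbb R^d,\mathbb R)$ have bounded Hessians, put $P_0=0$, and assume that each function $\frac12|\theta|^2+MP_j(\theta)$ is diagonally dominant. For $\theta\in\mathbb R^d$ with $\theta_i>0$ define*
$$H_i(\theta)=c-\frac W{\theta_i}+\sum_{j=1}^J\chi\Big(\frac{\partial_iP_j(\theta)}{\theta_i}\Big),$$
*and assume for all $i$ that*
$$\inf\big\{\operatorname{sgn}(\theta_i-1)H_i(\theta):\theta\in\Sigma_i,\ \theta_i>0\big\}>0.\tag{4.7}$$
*Then for every $\delta>0$ there exist $R,\lambda>0$ and a diagonally dominant SOP with $2J+2$ losses such that*

1. *each loss differs by a linear function from $R(\frac12|\theta|^2+MP_j(\theta))$ for some $j\in\{0,\dots,J\}$, and the indices $1,\dots,J$ are equally likely, and*
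2. *$f$ confines to $Q$ and $\|\lambda f-H\|_{C^1(Q)}\le\delta$.*

*Proof of Proposition 4.4.* For small $w>0$ put $e=Ww$, $R=\varepsilon/e$ and $h=1-cw$. Consider the SOP with losses $R(\frac12|\theta|^2+MP_j)$, $0\le j\le J$, in which each $j\ge1$ has probability $w/M$. With $\omega$ as in Lemma 4.2, its Adam vector field is
$$f_i^w(\theta)=\mathbb E\,u_e(\theta_i\mathbf 1+Z),\qquad Z_k=\sum_{j=1}^J\partial_iP_j(\theta)\,\omega_k^j .$$
We verify the hypothesis of Proposition 4.3 in three regions of $\Sigma_i$.

*Very negative $\theta_i$.* By (2.1) there is $K\ge1$, independent of $w$, such that $f^w_i<0$ on $\Sigma_i\cap\{\theta_i\le-K\}$. There $f_i^w-h\le-w$ for small $w$.

*Intermediate $\theta_i$.* Let $\theta\in\Sigma_i$ with $-K\le\theta_i\le1$, and put $s=e+|\theta_i|$. Lemma 2.1 gives
$$\big|u_e(\theta_i\mathbf 1+Z)-\theta_i/s\big|\le2\mathfrak c\min\{1,\|Z\|/s\}\le2\mathfrak c\,s^{-1/2}\sum_kb_k^{1/4}|Z_k|^{1/2}.$$
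Hence $f^w_i(\theta)\le\theta_i/s+Cws^{-1/2}$. Since $\theta_i/s\le1-e/s$, it follows that
$$w^{-1}\big(f_i^w(\theta)-h\big)\le c-W/s+Cs^{-1/2}.$$
Fix $t_0\in(0,1-r)$ such that the right-hand side is at most $-1$ for all $s\le2t_0$. For small $w$ we then have $f_i^w-h\le-w$ if $|\theta_i|\le t_0$. The same holds if $-K\le\theta_i\le-t_0$, because there $f_i^w\le Cwt_0^{-1/2}$.

*Positive $\theta_i$.* On $Q\cup(\Sigma_i\cap\{\theta_i\ge t_0\})$ the quantities $v=W/\theta_i$ and $z_j=\partial_iP_j(\theta)/\theta_i$ are bounded. By homogeneity, $f_i^w(\theta)=\mathbb E\,u_{wv}(g(z,\omega))$. Lemma 4.2 shows that $w^{-1}(f_i^w-h)\to H_i$ uniformly on this set, and also in $C^1(Q)$.

By (4.7), for all small $w$ the field $f^w$ therefore satisfies the hypothesis of Proposition 4.3, and $\|w^{-1}(f^w-h\mathbf 1)-H\|_{C^1(Q)}\le\delta/2$. Fix such a $w$, apply Proposition 4.3 with accuracy $w\delta/2$, and divide the resulting $\lambda$ by $w$. ∎

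## 5 Non-convergence of Adam

We first show that Adam does not accumulate at repelling zeros of $f$. We then choose the functions $P_j$ in Proposition 4.4 in two ways, which give Theorem 1.3 and Theorem 1.4.

### 5.1 Adam avoids sources

We call a zero $\vartheta$ of a vector field $f$ a *source* if $Df(\vartheta)+Df(\vartheta)^\top$ is negative definite.

**Proposition 5.1 (Sources are not accumulation points).** *If an Adam process is bounded by a deterministic constant and $\vartheta$ is a source of $f$, then $\mathbb P(\vartheta\in\Lambda)=0$.*

*Proof of Proposition 5.1.* We may assume that $\vartheta=0$. Choose $\kappa,\varrho>0$ with $\langle\theta,f(\theta)\rangle\le-\kappa|\theta|^2$ for $|\theta|\le2\varrho$. For $0<s\le\varrho$ and $t\ge1$, the map $\Phi_t$ sends $\{|\theta|\ge s\}$ into $\{|\theta|\ge\min\{2,\exp(\kappa)\}s\}$. So an internally chain transitive set that contains $0$ equals $\{0\}$. By Corollary 2.4 it suffices to prove that $\mathbb P(Y_n\to0)=0$.

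*Step 1: Adam fluctuates near $0$.* There are $x$ and $i$ with $\partial_i\ell_x(0)\ne0$. Otherwise item 4 of Lemma 2.1 would give $Df(0)=\nabla^2\mathcal L(0)/\varepsilon$, which is positive definite. After reflecting the coordinate and shrinking $\varrho$, we may assume that $\partial_i\ell_x\ge c_0>0$ on $\{|\theta|\le2\varrho\}$.

Let $L\in\mathbb N$, and consider the event that all samples in the steps $n+1,\dots,n+L$ equal $x$. It is independent of $\mathcal F_n$ and has probability $\pi=p_x^{ML}$. On this event, Lemma 2.1 gives
$$U^i_{n+l}(\theta)\ge\frac{c_0}{\varepsilon+c_0}-C\beta^{l/2}\qquad\text{for }1\le l\le L,\ |\theta|\le2\varrho.$$
If in addition $|Y_n|\le\varrho$ and $n$ is large, then Proposition 2.3 yields
$$Y^i_n-Y^i_{n+L}\ge\gamma_n\Big(\frac{Lc_0}{\varepsilon+c_0}-C\Big)-O(\gamma_n^2),$$
where $C$ does not depend on $L$. We fix $L$ such that the bracket is at least $2$.

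Put $\Delta_n=Y_{n+L}-Y_n$ and $\mathbb E_n=\mathbb E[\,\cdot\mid\mathcal F_n]$. On $\{|Y_n|\le\varrho\}$ and for large $n$, the last estimate and (2.4) show that
$$|\Delta_n|\le C\gamma_n,\qquad\mathbb E_n\Delta_n=-L\gamma_nf(Y_n)+O(\gamma_n^2),\qquad\mathbb E_n|\Delta_n|^2\ge\pi\gamma_n^2.\tag{5.1}$$

*Step 2: A logarithmic test function.* For $K>0$ let $Z_n=|Y_n|^2+K\gamma_n$. By (1.1),
$$Z_{n+L}-Z_n=2\langle Y_n,\Delta_n\rangle+|\Delta_n|^2+o(\gamma_n^2).$$
We use (5.1) and $C\gamma_n^2|Y_n|\le\kappa\gamma_n|Y_n|^2+O(\gamma_n^3)$. On $\{|Y_n|\le\varrho\}$ and for $n\ge n_0(K)$ we obtain
$$\mathbb E_n[Z_{n+L}-Z_n]\ge\kappa\gamma_n|Y_n|^2+\tfrac\pi2\gamma_n^2,\qquad(Z_{n+L}-Z_n)^2\le C_1\gamma_n^2\big(|Y_n|^2+\gamma_n^2\big),$$
where $C_1$ does not depend on $K$.

Take $K=2C_1/\kappa$. We have $|Z_{n+L}-Z_n|/Z_n=O(\sqrt{\gamma_n})$ and $Z_n\ge K\gamma_n$. Moreover, $\log(1+s)\ge s-s^2$ for $|s|\le\frac12$. After enlarging $n_0$ we get
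$$\mathbb E_n\log\frac{Z_{n+L}}{Z_n}\ge\frac{\gamma_n}{Z_n}\Big(\frac\kappa2|Y_n|^2+\frac\pi4\gamma_n\Big)\ge c_1\gamma_n$$
on $\{|Y_n|\le\varrho\}$, with a constant $c_1>0$.

Fix $n\ge n_0$, and let $\tau$ be the first $k\ge0$ with $|Y_{n+kL}|>\varrho$. For every $k$ we then have
$$\mathbb E\log Z_{n+\min\{k,\tau\}L}\ge\log(K\gamma_n)+c_1\,\mathbb P(\tau=\infty)\sum_{j<k}\gamma_{n+jL}.$$
The left-hand side is bounded above and the sum diverges, so $\mathbb P(\tau=\infty)=0$. Since $n\ge n_0$ was arbitrary, $\mathbb P(Y_n\to0)=0$. ∎

**Lemma 5.2 (Persistence of sources).** *Suppose that a $C^1$ vector field on a compact cube has exactly one zero, and that this zero is a source in the interior. Then every sufficiently $C^1$-close vector field has at most one zero in the cube, and any such zero is a source.*

*Proof of Lemma 5.2.* All zeros of the perturbed field lie in a small ball on which the symmetric part of its Jacobian is negative definite. On such a ball the field is injective. ∎

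### 5.2 Non-convergence for quadratic losses

The idea is to balance each coordinate at a point where its restoring force has slope zero. We then add a rotation and make the slope slightly negative.

*Proof of Theorem 1.3.* By Lemma 4.1, $\chi'$ is bounded and attains a negative global minimum $-B=\chi'(z_0)$. Put $\sigma=1+|z_0|$ and
$$\phi(s)=B\sigma s+\chi(z_0+\sigma s)-\chi(z_0).$$
The function $\phi$ is analytic, $\phi'\ge0$, $\phi(0)=\phi'(0)=0$, and $\phi'(s)\to B\sigma$ as $|s|\to\infty$. In particular, $\phi$ is strictly increasing. Define $A(s)=\phi(s)/s$ and $A(0)=0$. Then $A$ is continuous, bounded and non-negative. It is bounded away from zero outside each neighbourhood of $0$.

Let $\kappa\in(0,1/M)$ and $\nu\in(0,B\sigma)$, and write $y=\theta-\mathbf 1$. In Proposition 4.4 we take $d=J=2$, $W=B\sigma-\nu$, $c=W-\chi(z_0)$ and
$$P_1(\theta)=\tfrac{z_0+\sigma}2\,\theta_1^2-\sigma\theta_1+\kappa y_1y_2,\qquad P_2(\theta)=\tfrac{z_0+\sigma}2\,\theta_2^2-\sigma\theta_2-\kappa y_1y_2 .$$
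The functions $\frac12|\theta|^2+MP_j$ are diagonally dominant, since $z_0+\sigma>0$ and $M\kappa<1$.

Put $s_i=y_i/\theta_i$, $\zeta_1=\kappa y_2/\theta_1$ and $\zeta_2=-\kappa y_1/\theta_2$. Then
$$H_i=Ws_i-\chi(z_0)+\chi(z_0+\sigma s_i+\zeta_i)+\chi(-\zeta_i)=\phi(s_i)-\nu s_i+\zeta_iE_i,$$
where
$$E_i=\int_0^1\big(\chi'(z_0+\sigma s_i+t\zeta_i)-\chi'(-t\zeta_i)\big)\,dt .$$
Equivalently,
$$\theta_1H_1=(A(s_1)-\nu)\,y_1+\kappa E_1y_2,\qquad\theta_2H_2=-\kappa E_2y_1+(A(s_2)-\nu)\,y_2.\tag{5.2}$$
We have $|E_i|\le2\sup|\chi'|$, and $E_i=-B$ at $\theta=\mathbf 1$.

We choose the parameters in the following order.

1. Fix $r\in(0,\frac12)$ such that $E_1,E_2\le-B/2$ on $Q$ for all $\kappa\le1$. Put $A_*=\inf\{A(s):|s|\ge r/2\}>0$.
2. Fix $\kappa$ with $2\kappa\sup|\chi'|\le A_*/4$.
3. Fix $\nu\le A_*/4$ with $2\nu\sup A<\kappa^2B^2/4$.

Let $\theta\in\Sigma_i$ with $\theta_i>0$. Then $|s_i|\ge r/2$ and $|y_{3-i}|\le|y_i|$. So (5.2) gives $\operatorname{sgn}(y_i)H_i\ge A_*|s_i|/2\ge A_*r/4$. This is (4.7).

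On $Q$, the coefficient matrix in (5.2) has determinant
$$(A(s_1)-\nu)(A(s_2)-\nu)+\kappa^2E_1E_2\ge\kappa^2B^2/4-2\nu\sup A>0 .$$
Hence $\mathbf 1$ is the only zero of $H$ in $Q$. It is a source, because
$$DH(\mathbf 1)=\begin{pmatrix}-\nu&-\kappa B\\ \kappa B&-\nu\end{pmatrix}.$$

Proposition 4.4, applied with small $\delta$, and Lemma 5.2 now give a diagonally dominant SOP with six quadratic losses. Its Adam vector field has at most one zero in $\mathbb R^2$, and any such zero is a source. Lemma 2.2 proves item 1 of the theorem.

By Corollary 2.4 and Proposition 5.1, $\Lambda$ is almost surely a non-empty compact invariant subset of the plane without zeros of $f$. By the Poincaré–Bendixson theorem it contains a non-constant periodic orbit. This proves item 2. ∎

### 5.3 Universality of the Adam vector field

Here the idea is that $H$ can be made far more sensitive to the rare gradients than to the common gradient. A small change in the Hessians of the rare losses then changes the shape of $H$ completely.

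*Proof of Theorem 1.4.* Let $\tilde\chi(z)=\chi(z)+\chi(-z)$. By Lemma 4.1, this function is analytic and not constant, and $|\tilde\chi(z)|\le C\min\{z^2,|z|\}$. By maximizing $|\tilde\chi'|$ over short intervals starting at $0$, we find arbitrarily small $z_1>0$ with
$$|\tilde\chi'(z_1)|=\max_{[0,z_1]}|\tilde\chi'|>0.$$
For such a $z_1$ put
$$W=4z_1|\tilde\chi'(z_1)|,\qquad\sigma=W/\tilde\chi'(z_1)\in\{-4z_1,4z_1\},\qquad c=W-\tilde\chi(z_1).$$

*Step 1: The losses.* Let $\Gamma(y)=F(y)-y$, which vanishes for $|y|_\infty\ge r$. Put
$$\phi_j(y)=\int_0^{y_j}\Gamma_j(y_1,\dots,y_{j-1},t,y_{j+1},\dots,y_d)\,dt.$$
All derivatives of $\phi_j$ are bounded, and $\partial_j\phi_j=\Gamma_j$. Fix a compactly supported smooth function $\varphi\colon\mathbb R\to[0,1]$ with $\varphi=1$ on $[0,2]$. For $\rho>0$ write $y=(\theta-\mathbf 1)/\rho$, and define for $1\le j\le d$
$$P_j(\theta)=z_1\int_0^{\theta_j}t\varphi(t)\,dt+\sigma\rho^2\phi_j(y),\qquad P_{d+j}=-P_j .$$
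These functions have bounded gradients. Their Hessians are bounded by $Cz_1$, where $C$ does not depend on $z_1$ or $\rho$. We fix $z_1$ so small that $M\nabla^2P_j$ has operator norm at most $\min\{\delta,1/(2d)\}$. Then the functions $\frac12|\theta|^2+MP_j$ are diagonally dominant. From now on constants may depend on $z_1$, but not on $\rho$.

*Step 2: The field $H$.* With $J=2d$, the field of Proposition 4.4 is
$$H_i(\theta)=W\frac{\theta_i-1}{\theta_i}+\tilde\chi\Big(z_1\varphi(\theta_i)+\frac{\sigma\rho\,\Gamma_i(y)}{\theta_i}\Big)-\tilde\chi(z_1)+\sum_{j\le d,\ j\ne i}\tilde\chi\Big(\frac{\sigma\rho\,\partial_i\phi_j(y)}{\theta_i}\Big).\tag{5.3}$$
Substitute $\theta=\mathbf 1+\rho y$ with $y\in[-r,r]^d$. The right-hand side is then smooth in $(\rho,y)$ near $\rho=0$. At $\rho=0$ it vanishes, and its derivative in $\rho$ equals $Wy_i+\sigma\tilde\chi'(z_1)\Gamma_i(y)=WF_i(y)$. Therefore
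$$(\rho W)^{-1}H(\mathbf 1+\rho\,\cdot\,)\longrightarrow F\quad\text{in }C^1([-r,r]^d)\text{ as }\rho\to0.\tag{5.4}$$

Next we verify (4.7) with the radius $\rho r$ in place of $r$. On $\Sigma_i$ we have $\Gamma(y)=0$. The last sum in (5.3) is at most $C\min\{\rho^2/\theta_i^2,\rho/\theta_i\}$ in modulus. There are three cases.

- If $0<\theta_i\le\frac12$, then $H_i\le-(W/2-C\rho)/\theta_i$.
- If $\frac12\le\theta_i\le2$, then $\operatorname{sgn}(\theta_i-1)H_i\ge W\rho r/2-C\rho^2$.
- If $\theta_i\ge2$, then $H_i\ge W/2-z_1|\tilde\chi'(z_1)|-C\rho^2=W/4-C\rho^2$.

So (4.7) holds for all small $\rho$. Fix such a $\rho<1/r$ for which the error in (5.4) is at most $\delta/2$.

*Step 3: Rescaling.* Apply Proposition 4.4 with sufficiently high accuracy, and replace each loss $\ell$ by $y\mapsto\rho^{-1}\ell(\mathbf 1+\rho y)$. The new gradient at $y$ equals the old gradient at $\mathbf 1+\rho y$, so the same holds for the Adam vector fields. Item 2 now follows from (5.4).

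The new Hessians are $\rho R(I+M\nabla^2P_j)$, and $P_j$ and $-P_j$ are equally likely. The noise is bounded because the $\nabla P_j$ are bounded. This gives item 1 with $\mu=\rho R$.

The new SOP is diagonally dominant, and $\theta_if_i(\theta)>0$ whenever $|\theta_i|=|\theta|_\infty\ge r$. By Lemma 2.2 and Corollary 2.4, every Adam process is bounded and $\Lambda$ is almost surely compact and invariant. Let $\theta$ maximize $|\cdot|_\infty$ on $\Lambda$. If $|\theta|_\infty\ge r$, then the backward flow from $\theta$ increases the maximum norm, which contradicts invariance. This proves item 3. ∎

### 5.4 Almost sure convergence to a limit cycle

*Proof of item 2 of Theorem 1.5.* We start with $d=2$. Choose smooth functions $\psi,\varphi\colon\mathbb R\to\mathbb R$ such that

- $\psi(s)=s-1$ and $\varphi(s)=1$ for $s\le\frac32$,
- $\psi>0$ on $(1,\infty)$, and
- $\psi=1$ and $\varphi=0$ on $[4,\infty)$.

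Apply Theorem 1.4 with $r=2$ to
$$F(\theta)=\psi(|\theta|^2)\,\theta+\varphi(|\theta|^2)\,(\theta_2,-\theta_1).$$
The only zero of $F$ is the source $0$. On the annulus $\mathcal A=\{0.9\le|\theta|\le1.1\}$, the equation $\dot\theta=-F(\theta)$ reads $\dot\varrho=\varrho(1-\varrho^2)$, $\dot\phi=1$ in polar coordinates $(\varrho,\phi)$. Fix $\varrho_0\in(0,0.9)$ such that $DF+DF^\top$ is negative definite on $\{|\theta|\le\varrho_0\}$.

We are free to decrease $\delta$. For small $\delta$ the Adam vector field has the following properties on $[-2,2]^2$.

- (a) It has at most one zero, and any zero is a source (Lemma 5.2).
- (b) The matrix $Df+Df^\top$ is negative definite on $\{|\theta|\le\varrho_0\}$.
- (c) We have $\langle\theta,f(\theta)\rangle<0$ for $\varrho_0\le|\theta|\le0.9$, and $\langle\theta,f(\theta)\rangle>0$ for $|\theta|\ge1.1$.
- (d) On $\mathcal A$ the Adam flow has $\dot\phi>0$, and $\dot\varrho/\dot\phi$ has a negative derivative in $\varrho$.

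By (c) and (d), the return map to a radial segment of $\mathcal A$ is a strict contraction. So $\mathcal A$ contains a unique periodic orbit $\mathcal O$, and $\mathcal O$ attracts $\mathcal A$ uniformly.

By Theorem 1.4, (a) and Proposition 5.1, $\Lambda$ is almost surely a non-empty compact invariant subset of $(-2,2)^2$ without zeros of $f$. Suppose that $\Lambda$ meets the disc $\{|\theta|\le\varrho_0\}$. The backward orbit of such a point stays in the disc by (c). Along it $|f|$ decays exponentially by (b). This produces a zero of $f$ in $\Lambda$, which is impossible.

By invariance, $\langle\theta,f(\theta)\rangle=0$ at the points of $\Lambda$ where $|\theta|$ is minimal or maximal. Hence (c) gives $\Lambda\subseteq\mathcal A$. Invariance and uniform attraction then give $\Lambda=\mathcal O$.

For $d>2$, add $\frac\mu2\sum_{i\ge3}\theta_i^2$ to every loss. This preserves item 1 of Theorem 1.4. Adam acts coordinatewise, so the first two coordinates are unchanged. Every other coordinate is a one-dimensional Adam process with vector field $t\mapsto\mu t/(\varepsilon+\mu|t|)$. The only non-empty compact invariant set of the corresponding flow is $\{0\}$. By Lemma 2.2 and Corollary 2.4 these coordinates tend to zero, and so $\Lambda=\mathcal O\times\{0\}$ almost surely. ∎
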